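\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\LO}{\mathsf{L}}
\newcommand{\RO}{\mathsf{R}}
\newcommand{\LM}{L_{\tau}}
\newcommand{\RM}{R_{\tau}}
\newcommand{\Lift}{\mathrm{Lift}}
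\newcommand{\ct}{\mathrm{ct}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dvol}{\frac{dx\,dy}{y^2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[The sharp weight-depth inequality for theta lifts]{The sharp weight-depth inequality for theta lifts and Gromov-Witten theory of K3 fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every even lattice of signature $(2,n)$, when the regularized theta lift of an almost-holomorphic modular form is almost-holomorphic. We show:
(i) the weight $k$ lift of a form of depth $d$ is almost-holomorphic as soon as $k>d$, which doubles the range $k\geq 2d$ of Oberdieck and Williams and corrects their converse,
(ii) the lift of weight $k$ with values in symmetric $s$-tensors is almost-holomorphic exactly when $2\delta+s<2k$, where $\delta\leq d$ is read off from the principal part (if $k=s=0$, exactly when it is constant),
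(iii) in this range the associated quasimodular form is given by the Fourier series of Borcherds, while outside it that series has no almost-holomorphic completion of any kind.

It follows that the genus $g$ fiber Gromov-Witten potential of a K3 fibration with non-zero Noether-Lefschetz series, taken with $s$ divisor insertions, is an orthogonal quasimodular form if and only if $2g+s\geq 5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper decides which theta lifts of almost-holomorphic modular forms are almost-holomorphic. We first describe the answer, and then its consequence for curve counting on K3 fibrations.

\subsection{Theta lifts and quasimodular forms}
Let $M$ be an even lattice of signature $(2,n)$, $n\geq1$, with dual $M'$ and quadratic form $Q$. Consider an almost-holomorphic modular form
\begin{equation}\label{eq:F}
F(\tau)=\sum_{t=0}^{d}F^{(t)}(\tau)\,(2\pi y)^{-t},\qquad
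F^{(t)}=\sum_{\beta\in M'/M}\ \sum_{m\gg-\infty}c^{(t)}(\beta,m)\,q^m\mathfrak e_\beta,
\end{equation}
for the Weil representation of $M$. Here $y=\mathrm{Im}(\tau)$, the $F^{(t)}$ are holomorphic on the upper half plane, and $d$ is called the depth if $F^{(d)}\neq0$. If $F$ has weight $k+1-n/2$ with $k\geq0$, the regularized theta lift of Borcherds \cite{Bo98} produces a function $\Lift(F)$ on the period domain of $M$ which transforms with weight $k$ and has singularities along Heegner divisors. For $d=0$ and $k>0$ it is meromorphic.

Oberdieck and Williams \cite{OW} developed a theory of almost-holomorphic and quasimodular forms on $\mathrm O(2,n)$, based on a lowering operator $\LO$ and a raising operator $\RO$. Their main theorem on theta lifts \cite[Thm.~1.4]{OW} says that for $d>0$ the lift is almost-holomorphic if $k\geq2d$, and that this inequality is also necessary when $M$ splits a hyperbolic plane $U$. We show that the true range is twice as large.

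\begin{thm}[Theorem~\ref{thm:main}, Corollary~\ref{cor:split}, Proposition~\ref{prop:depth}]\label{thm:introA}
Let $F$ have weight $k+1-n/2$ and depth $d>0$. If $k>d$, then $\Lift(F)$ is a logarithmic almost-holomorphic modular form of depth at most $\min(2d,k)$. If $M$ splits a hyperbolic plane, then $\Lift(F)$ is almost-holomorphic only if $k>d$.
\end{thm}

In particular the necessity statement of \cite{OW} fails for $d<k<2d$.\footnote{All references to \cite{OW} are to the first arXiv version.} Its proof rests on logarithmic singularities of the lift, but these are produced only by the $F^{(t)}$ with $t\geq k$. Section~\ref{subsec:example} gives a closed formula for a lift with $k=4$ and $d=3$. If $M$ splits $U$ and $n\geq2$, we also find the exact depth throughout the new range: it is $k$ if $k$ is even and $c^{(k/2)}(0,0)\neq0$, and it is $k-1$ otherwise.

Our main result removes the hypothesis on $M$ and allows vector-valued lifts. For $k,s\geq0$ and $F$ of weight $\ell+1-n/2$ with $\ell=k-s$, there is a lift $\Lift_{k,s}(F)$ of weight $k$ with values in symmetric $s$-tensors. If $\ell\geq0$, it is a non-zero constant times $\RO^s\Lift(F)$. For $\lambda\in M'$ write $c^{(t)}(\lambda)=c^{(t)}(\lambda+M,Q(\lambda))$. For $\lambda$ primitive in $M'$ with $Q(\lambda)<0$ consider the finite sum
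\begin{equation}\label{eq:mult}
\mult_t(F,\lambda)=\sum_{r\geq1}r^{2t-\ell}\,c^{(t)}(r\lambda).
\end{equation}
The \emph{polar depth} $\delta(F)\leq d$ is the largest $t$ for which one of these sums is non-zero, and $\delta(F)=-\infty$ if all of them vanish.

\begin{thm}[Theorem~\ref{thm:main}, Proposition~\ref{prop:zero}]\label{thm:introB}
Let $M$ be any even lattice of signature $(2,n)$. If $(k,s)\neq(0,0)$ or $n\geq3$, then $\Lift_{k,s}(F)$ is almost-holomorphic if and only if
\[ 2\delta(F)+s<2k. \]
It is then logarithmic of depth at most $k$. For every $n$, the lift $\Lift_{0,0}(F)$ is almost-holomorphic if and only if it is constant.
\end{thm}

Thus every scalar lift becomes almost-holomorphic after finitely many applications of $\RO$, and the theorem says how many are needed.

Sufficiency has a short proof. Each term of the theta kernel is the image of an explicit function under the $k$-th power of the Maa{\ss} lowering operator. That function has a pole of order $k$ in the lattice variable, so it does not define a theta series. Each application of $\LO$ lowers the pole order by one, however, and after $k+1$ applications we can integrate by parts.

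Our last result on lifts concerns Fourier expansions. We state it here for $M=U\oplus L$; Section~\ref{sec:fourier} treats all $0$-dimensional cusps. On the tube domain consider the series
\[ B_F(z)=C_F+\sum_{\mu\in L',\ \mu>0}c^{(0)}(\mu)\sum_{r\geq1}r^{\ell-1}e^{2\pi i r\ip{\mu}{z}}, \]
where $C_F=\frac12\zeta(1-\ell)c^{(0)}(0)$ for $\ell\geq2$ and $C_F=0$ otherwise.

\begin{thm}[Theorems~\ref{thm:fourier} and \ref{thm:nocompletion}]\label{thm:introC}
Let $s\geq0$ and $k=\ell+s$. If $2\delta(F)+s<2k$ and $k\geq2$, then the quasimodular form associated to $\Lift_{k,s}(F)$ is $(2\pi i)^{-s}\partial^sB_F$. If $2\delta(F)+s\geq2k$, then $\partial^sB_F$ does not extend to a meromorphic tensor on the tube domain, so it is not quasimodular for any group.
\end{thm}

\subsection{Related work}
We use the framework of \cite{OW}, in which almost-holomorphic means nearly holomorphic in the sense of Shimura \cite{Sh}. Besides the range $k\geq2d$, the paper \cite{OW} contains the equivariance formula \eqref{eq:L} below, the case $k=s=1$, $d=0$ of Proposition~\ref{prop:key}, and the full expansion of scalar lifts for lattices which split $U\oplus U(N)$. It deduces the first part of Theorem~\ref{thm:introC} for $s=0$ and $k\geq2d$. Our formulas for singularities and Fourier coefficients specialize those of \cite{Bo98}.

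Zemel \cite{Ze} considered the $k$-fold raising of a weakly holomorphic form, which is an input with $d=k$. He showed for $n=1$ and for even $n$ that suitable raising operators make its lift meromorphic. Miyazaki \cite{Mi} lifts harmonic Maa{\ss} forms and Poincar\'e series with the trace-free parts of our kernels, and relates powers of the orthogonal lowering operator in isotropic directions to powers of the Maa{\ss} raising operator. The unfolding against Poincar\'e series in Section~\ref{subsec:vanishing} is the method of Bruinier \cite{Br}.

In physics the series $B_F$ with $\ell<0$ are known as prepotentials. Their logarithmic branching, their behaviour as Eichler integrals, and the modularity of certain third and fifth derivatives have been studied in many models, see \cite{AFGNT,HM,AFP,DPS}. Higher genus potentials of K3 fibrations were computed there as theta lifts in \cite{MM}.

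\subsection{Gromov-Witten theory}
Let $\pi:X\to C$ be a $1$-parameter family of $L$-polarized K3 surfaces whose Noether-Lefschetz numbers do not all vanish. Let $F_{g,s}$ be the generating series of genus $g$ Gromov-Witten invariants of $X$ in fiber classes with $s$ divisor insertions from $L$, viewed as a symmetric $s$-tensor. Section~\ref{sec:K3} gives the conventions.

\begin{thm}[Theorem~\ref{thm:K3}]
The potential $F_{g,s}$ is a logarithmic quasimodular form for the lattice $U\oplus L$ if and only if $2g+s\geq5$.
\end{thm}

In particular, the potential without insertions is quasimodular in every genus $g\geq3$. The opposite was expected in \cite[Sec.~12.2]{OW} for all $g\geq2$, where the existence of a completion different from the theta lift was left open. For $g=2$ the theorem shows that there is none.

\section{Preliminaries}
\subsection{Notation}
We put $\ee(x)=e^{2\pi ix}$ and $Q(\lambda)=\frac12\ip{\lambda}{\lambda}$. The Maa{\ss} operators in $\tau=x+iy$ are $\LM=-2iy^2\partial_{\bar\tau}$ and, in weight $w$, $\RM=2i\partial_\tau+w/y$. Throughout, $F$ is a form as in \eqref{eq:F} of weight
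\[ \kappa=\ell+1-n/2,\qquad \ell\in\BZ, \]
for the Weil representation $\rho$ of $M$, and $d$ is its depth. The zero form has depth $-\infty$. We write $c(\lambda,y)=\sum_tc^{(t)}(\lambda)(2\pi y)^{-t}$. The following facts are standard: $c^{(t)}(-\lambda)=(-1)^\ell c^{(t)}(\lambda)$, the coefficients are $O(e^{C\sqrt{|m|}})$, and $F^{(d)}$ is a weakly holomorphic modular form of weight $\kappa-2d$.

\begin{lem}\label{lem:split}
If $M=U\oplus L$ and $2d>\kappa$, then $\delta(F)=d$.
\end{lem}
\begin{proof}
Since $F^{(d)}$ has negative weight, it has a pole at the cusp. Choose $c^{(d)}(\beta,m)\neq0$ with $m<0$ minimal, a representative $\mu\in L'$ of $\beta$, and a standard basis $e,f$ of $U$. Then $\lambda=(m-Q(\mu))e+\mu+f$ is primitive in $M'$, and $\mult_d(F,\lambda)=c^{(d)}(\beta,m)$.
\end{proof}

\subsection{The tube domain}
We recall what we need from \cite[Secs.~4 and 6]{OW}. Let $\CL$ and $\CE$ be the Hodge bundles of rank $1$ and $n$ on the period domain $\CD$ of $M$. A section of $\CL^k\otimes\CE^{\otimes s}$ is said to have weight $k$ and rank $s$.

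Choose isotropic vectors $e,f\in M_\BR$ with $\ip ef=1$, and let $L_\BR$ be their orthogonal complement. They need not be rational until Section~\ref{sec:fourier}. The map
\[ z\mapsto Z=-Q(z)e+z+f \]
identifies $\CD$ with the tube domain $\CC$ of all $z=u+iv\in L_\BC$ with $v$ in a fixed component of the positive cone. A section of rank $s$ becomes a function on $\CC$ with values in $s$-linear forms on $L_\BC$. We identify a symmetric form $\Phi$ with the polynomial $\Phi(\eta)=\Phi(\eta,\dots,\eta)$. For $\xi\in L_\BC$ let $\partial_\xi$ be the holomorphic derivative in the direction $\xi$. Put
\begin{equation}\label{eq:nu}
\nu=\frac{v}{i\ip vv},\qquad\text{so that}\qquad \partial_\xi\nu=Q(\nu)\xi-\ip\nu\xi\nu .
\end{equation}

The operators $\LO$ and $\RO$ do not depend on $e,f$. They increase the rank by one and change the weight by $-1$ and $+1$ respectively. Write $\LO_\xi,\RO_\xi$ for their values with $\xi$ in the new slot. If $(z,\nu)$ are used as independent variables in place of $(z,\bar z)$, then $2\LO_\xi$ is the derivative with respect to $\nu$ in the direction $\xi$. For $\Phi$ symmetric of weight $k$ and rank $s$,
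\begin{equation}\label{eq:Rdef}
\RO_\xi\Phi(\eta)=\partial_\xi\Phi(\eta)+k\ip\nu\xi\Phi(\eta)+s\,\Phi\big(\eta,\dots,\eta,\ip\nu\eta\xi-\ip\xi\eta\nu\big).
\end{equation}
Both operators are derivations and annihilate the metric $\ip\eta\eta$.

A section $\Phi$ is \emph{almost-holomorphic} of depth $\leq r$ on an open set if $\LO^{r+1}\Phi=0$ there. Equivalently, it is a polynomial of degree $\leq r$ in $\nu$ with holomorphic coefficients. These coefficients are unique, and $\ct(\Phi)=\Phi|_{\nu=0}$ is the constant term. By \eqref{eq:nu} and \eqref{eq:Rdef}, $\RO$ increases the depth by at most one and $\ct\circ\RO=\partial\circ\ct$.

Let $\Phi$ have weight $k$, be invariant under a finite index subgroup of $\mathrm O^+(M)$, and be almost-holomorphic away from a divisor $\CH$. It is a \emph{logarithmic almost-holomorphic modular form} if $\LO^r\Phi$ has pole order at most $k-r$ along $\CH$ for all $r$. Then $\ct(\Phi)$ is a \emph{logarithmic quasimodular form}. As in \cite[Sec.~4.6]{OW}, this definition includes no condition at the cusps.

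\subsection{Coordinates attached to a period point}
For $\lambda\in M_\BR$ let $\mu$ be its component in $L_\BR$ and let $b_0=\ip\lambda e$. Define
\[ a=\ip\lambda Z,\qquad b=\frac{\ip{\lambda}{\bar Z}}{\ip{Z}{\bar Z}}=\frac{\bar a}{2\ip vv},\qquad \omega_0=\mu-b_0z,\qquad \omega=\omega_0-a\nu . \]
Then $a$ has weight $-1$, $b$ has weight $1$, and $\ip\omega\xi=\RO_\xi a$ has weight $0$. As sections, $a,b,\omega$ are independent of $e,f$ and depend equivariantly on $\lambda$. The number $ab\geq0$ is the value of $Q$ on the projection of $\lambda$ to the positive plane of $Z$, so $2ab-Q(\lambda)$ is a positive definite form in $\lambda$. The next formulas are classical, compare \cite[Sec.~2.2]{Mi}.

\begin{lem}\label{lem:ab}
We have $b=b_0+\ip{\omega_0}{\nu}-aQ(\nu)$ and $Q(\lambda)=ab+Q(\omega)$. Moreover
\begin{align*}
\LO_\xi a&=0, & \LO_\xi b&=\tfrac12\ip\omega\xi, & \LO_\xi\omega&=-\tfrac12a\xi,\\
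\RO_\xi a&=\ip\omega\xi, & \RO_\xi b&=0, & \RO_\xi\omega&=-b\xi .
\end{align*}
\end{lem}
\begin{proof}
As a function of $z$, $a$ is a real polynomial satisfying
\begin{equation}\label{eq:taylor}
a(z+\eta)=a+\ip{\omega_0}{\eta}-b_0Q(\eta),\qquad ab_0+Q(\omega_0)=Q(\lambda).
\end{equation}
Taking $\eta=-2iv$ gives the formula for $b$. The formulas for $Q(\lambda)$ and $\LO_\xi$ follow. Those for $\RO_\xi$ follow from \eqref{eq:Rdef}, since $\partial_\xi b=-\ip\nu\xi b$ and $\partial_\xi\omega=-(b_0+aQ(\nu))\xi-\ip\omega\xi\nu$.
\end{proof}

Consequently, for any holomorphic function $\chi$ and any $p\in\BZ$, $N\geq0$,
\begin{equation}\label{eq:divisible}
\LO_\xi^N\big(a^p\chi(ab,\omega)\big)=\frac{a^{p+N}}{2^N}\,\frac{d^N}{dT^N}\Big|_{T=0}\chi\big(ab+T\ip\omega\xi-T^2Q(\xi),\ \omega-T\xi\big).
\end{equation}

\subsection{Theta functions}
Fix $z$. Then $(a,b,\omega)$ are linear coordinates on $M_\BC$, in which the Laplacian of $\ip{\cdot}{\cdot}$ is $\Box=2\partial_a\partial_b+\Box_\omega$. Put $D=y^2\partial_y$.

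\begin{defn}
A \emph{kernel of weight $w$} is a function $K(\lambda,y)=P\,e^{-4\pi yab}$, with $P$ a polynomial in $a^{\pm1},b,\omega,y^{\pm1}$, such that
\begin{equation}\label{eq:kernel}
K(r\lambda,y)=r^{w-1-n/2}K(\lambda,r^2y)\quad(r>0),\qquad (8\pi D+\Box)K=0.
\end{equation}
It is \emph{regular} if $P$ contains no negative powers of $a$.
\end{defn}

\begin{prop}[Vign\'eras]\label{prop:vigneras}
If $K$ is a regular kernel of weight $w$, then
\[ \theta[K](\tau)=\sum_{\lambda\in M'}K(\lambda,y)\,q^{-Q(\lambda)}\,\mathfrak e_{\lambda+M} \]
transforms with weight $w$ under the dual of $\rho$.
\end{prop}

This is the theorem of \cite{Vi} for the form $-Q$; see \cite[Sec.~5.2]{OW} for the vector-valued version. Indeed, $\phi=K(\cdot,1)$ satisfies Vign\'eras' equation $(E+\Box/4\pi)\phi=(w-\frac{n+2}{2})\phi$, where $E$ is the Euler operator, and $\phi\, e^{2\pi Q}$ is a Schwartz function.

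For $k,s\geq0$ and $\eta\in L_\BC$ define
\begin{gather*}
h_s=\sum_{0\leq j\leq s/2}\frac{s!}{j!(s-2j)!}\Big(\frac{\ip\eta\eta}{8\pi y}\Big)^j\ip\omega\eta^{s-2j},\\
K_{k,s}=y^{k+1}b^k\,h_s\,e^{-4\pi yab},\qquad \psi_k=(-4\pi a)^{-k}\,y^{1-k}\,e^{-4\pi yab}.
\end{gather*}

\begin{lem}\label{lem:kernels}
Let $\kappa=k-s+1-n/2$.
\begin{enumerate}
\item[(i)] If $K$ is a kernel of weight $w$, then $DK$ and $\LO_\xi K$ are kernels of weight $w-2$ and $w$. If $K$ is regular, then so are they, $\LO_\xi K$ vanishes at $\lambda=0$, and $\LM\theta[K]=\theta[DK]$.
\item[(ii)] For $i,j\geq0$ the product $D^jh_s\cdot D^i\psi_k$ is a kernel of weight $2k-\kappa-2i-2j$.
\item[(iii)] $K_{k,s}=h_s\cdot D^k\psi_k$. In particular, $K_{k,s}$ is a regular kernel of weight $-\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The claims for $D$ are immediate. By Lemma~\ref{lem:ab}, $\LO_\xi$ acts on functions of $(a,b,\omega)$ as a linear vector field on $M_\BC$ which annihilates $Q$. This field lies in $\mathfrak{so}(M_\BC)$, so it commutes with $\Box$, with $D$ and with scaling.

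(ii) The scaling property is clear. We have
\[ 2\partial_a\partial_b\psi_k=-8\pi y(1-k-4\pi yab)\psi_k=-8\pi D\psi_k, \]
and the generating function $\sum_sh_s/s!=\exp(\ip\omega\eta+\ip\eta\eta/8\pi y)$ shows that $\Box_\omega h_s=-8\pi Dh_s$. Both equations are preserved by $D$. Since $\psi_k$ does not involve $\omega$ and $h_s$ does not involve $a,b$, the product satisfies \eqref{eq:kernel}.

(iii) Use Bol's identity $D^k=y^{k+1}\partial_y^k\,y^{k-1}$.
\end{proof}

\section{Theta lifts of arbitrary rank}
In this section $k,s\geq0$ and $\ell=k-s$. We define the lifts, describe their singularities, and then prove the two directions of the criterion.

\subsection{The regularized lift}
Let $\CF_T$ be the standard fundamental domain $\CF$ truncated at height $T$. For $\theta$ of weight $-\kappa$ for the dual of $\rho$, put $(F,\theta)=\sum_\beta F_\beta\theta_\beta$. Following \cite[Sec.~6]{Bo98}, define
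\[ I(F,\theta)=\CT_{\sigma=0}\ \lim_{T\to\infty}\int_{\CF_T}(F,\theta)\,y^{-\sigma}\dvol, \]
where $\CT$ is the constant Laurent coefficient of the meromorphic continuation. Call $z$ \emph{generic} if $a\neq0$ for all non-zero $\lambda\in M'$. Generic points are dense. At such a point, for a regular kernel $K$ of weight $-\kappa$,
\begin{equation}\label{eq:split}
\begin{split}
I(F,\theta[K])={}&\int_{\CF_1}(F,\theta[K])\dvol+\CT_{\sigma=0}\int_1^\infty c(0,y)K(0,y)\frac{dy}{y^{2+\sigma}}\\
&+\sum_{\lambda\neq0}\int_1^\infty c(\lambda,y)K(\lambda,y)\frac{dy}{y^2}.
\end{split}
\end{equation}
If $K(0,y)=0$, the factor $y^{-\sigma}$ can be omitted.

\begin{defn}
The theta lift of weight $k$ and rank $s$ is
\[ \Lift_{k,s}(F)(\eta)=\tfrac12(2i)^k\,I(F,\theta[K_{k,s}]). \]
\end{defn}

It is a symmetric section of $\CL^k\otimes\CE^{\otimes s}$, invariant under the stabilizer of $F$ in $\mathrm O^+(M)$ and hence under the discriminant kernel. The lift $\Lift(F)$ of \cite{OW} is $(-1)^k\Lift_{k,0}(F)$, up to an additive constant if $k=0$.

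Where $c(\lambda,y)\neq0$ the norm $Q(\lambda)$ is bounded below, so $ab$ grows like a positive definite form in $\lambda$. Hence near any given point the sum in \eqref{eq:split} for $K=K_{k,s}$, with the finitely many $\lambda$ orthogonal to that point removed, converges uniformly on a complex neighborhood. It is therefore real-analytic, and at generic points we may differentiate under the integral.

\begin{lem}\label{lem:stokes}
Let $H=\sum_i(F_i,\theta[K_i])$ be a finite sum, where $K_i$ is a regular kernel of weight $w_i$ and $F_i$ is almost-holomorphic of weight $2-w_i$ with coefficients $c_i(\lambda,y)$. At a generic point,
\[ \int_{\CF_T}\LM H\,\dvol=\sum_ic_i(0,T)K_i(0,T)+o(1)\qquad(T\to\infty). \]
\end{lem}
\begin{proof}
The form $H\,d\tau$ is invariant under $\SL_2(\BZ)$. By Stokes' theorem the integral equals
\[ \int_{-1/2}^{1/2}H(x+iT)\,dx=\sum_{i,\lambda}c_i(\lambda,T)K_i(\lambda,T). \]
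The terms with $\lambda\neq0$ have $ab>0$, and their sum decays exponentially.
\end{proof}

\begin{prop}
We have
\begin{align}
\RO\,\Lift_{k,s}(F)&=2\pi i\,\Lift_{k+1,s+1}(F),\label{eq:R}\\
\LO\,\Lift_{k,0}(F)&=-i\,\Lift_{k-1,1}(\LM F)\qquad(k\geq1).\label{eq:L}
\end{align}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ab}, $\RO_\xi$ multiplies $\exp(\ip\omega\eta+\ip\eta\eta/8\pi y-4\pi yab)$ by $-b\ip\xi\eta-4\pi yb\ip\omega\xi$. So it acts as $-4\pi yb$ times the derivative in $\eta$ in the direction $\xi$. This gives $\RO K_{k,s}=-4\pi K_{k+1,s+1}$ and \eqref{eq:R}. Similarly $\LO K_{k,0}=\frac12DK_{k-1,1}$, and \eqref{eq:L} follows from Lemma~\ref{lem:stokes} with $H=(F,\theta[K_{k-1,1}])$.
\end{proof}

For $k\geq2$ the two formulas combine to \cite[Thm.~1.5]{OW}.

\subsection{Singularities}
Let $\CH$ be the union of the divisors $\lambda^\perp$ over all primitive $\lambda\in M'$ of negative norm such that $\mult_t(F,\lambda)\neq0$ for some $t$. With $\Lambda$ a symbol that stands for a logarithm, put
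\[ G_p(a)=(p-1)!\,(-2\pi ia)^{-p}\quad(p\geq1),\qquad G_p(a)=-\frac{(2\pi ia)^{-p}}{(-p)!}\,\Lambda\quad(p\leq0), \]
and
\begin{equation}\label{eq:Sigma}
\Sigma_{t}(\lambda)=\sum_{0\leq j\leq s/2}\frac{s!}{j!(s-2j)!}\Big(\frac{\ip\eta\eta}{4}\Big)^j\ip\omega\eta^{s-2j}\Big(\frac{ib}{\pi}\Big)^{t+j}G_{k-t-j}(a).
\end{equation}
For primitive $\lambda$ of negative norm we can write
\[ \Sigma_\lambda:=\sum_t\mult_t(F,\lambda)\,\Sigma_t(\lambda)=a^{-k}P_\lambda+A_\lambda\Lambda, \]
where $P_\lambda$ is a polynomial in $ab,\omega$ and $A_\lambda$ is a polynomial in $a,b,\omega$. Note that $A_\lambda=0$ if $2\delta(F)+s<2k$.

\begin{prop}[{cf.\ \cite[Thm.~6.2]{Bo98}}]\label{prop:sing}
Take $\Lambda=\log(ab)$. Near any point $z_0$ the difference $\Lift_{k,s}(F)-\sum_\lambda\Sigma_\lambda$ extends to a real-analytic function, where $\lambda$ runs up to sign over the primitive vectors with $z_0\in\lambda^\perp$. In particular, the lift is real-analytic away from $\CH$.
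\end{prop}
\begin{proof}
Up to an entire function of $X$, the integral $\int_1^\infty y^{p-1}e^{-Xy}dy$ equals $(p-1)!X^{-p}$ for $p\geq1$ and $-(-X)^{-p}\log(X)/(-p)!$ for $p\leq0$. Apply this with $X=4\pi ab$ and $p=k-t-j$. We find that a vector $\lambda\neq0$ in \eqref{eq:split} contributes $\frac12\sum_tc^{(t)}(\lambda)\Sigma_t(\lambda)$ to the lift, up to a real-analytic function. For fixed $\Lambda$ the expression $\Sigma_t(\lambda)$ is homogeneous of degree $2t-\ell$ in $\lambda$. Summing over the non-zero multiples of a primitive vector gives $\Sigma_\lambda$.
\end{proof}

The holomorphic counterpart of $\Sigma_\lambda$ is the multivalued function
\[ S_\lambda(z)=\sum_t\mult_t(F,\lambda)\Big(\frac{ib_0}{\pi}\Big)^tG_{\ell-t}(a),\qquad\Lambda=\log a. \]
Let $\alpha_\lambda(z)$ be the coefficient of $\log a$ in $S_\lambda$. It is a polynomial in $z$.

\begin{lem}\label{lem:S}
\begin{enumerate}
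\item[(i)] With $\Lambda=\log a$, the difference $\Sigma_\lambda|_{\nu=0}-(2\pi i)^{-s}\partial_\eta^sS_\lambda$ is a polynomial in $z$. In particular $A_\lambda|_{\nu=0}=(2\pi i)^{-s}\partial_\eta^s\alpha_\lambda$.
\item[(ii)] Let $\delta=\delta(F)$ satisfy $2\delta\geq2\ell+s$. If $\mult_\delta(F,\lambda)\neq0$ and $b_0\neq0$, then $\partial^s\alpha_\lambda\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{eq:taylor}, any function $G$ satisfies
\[ \partial_\eta^sG(a)=\sum_j\frac{s!}{j!(s-2j)!}\big(-b_0Q(\eta)\big)^j\ip{\omega_0}{\eta}^{s-2j}G^{(s-j)}(a). \]
Now use that $G_p'=2\pi iG_{p+1}$ up to a polynomial, and that $b=b_0$ and $\omega=\omega_0$ at $\nu=0$.

(ii) The polynomial $a$ has degree $2$, so $\alpha_\lambda$ has degree $2(\delta-\ell)\geq s$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $\Lift_{k,s}(F)$ is almost-holomorphic away from $\CH$, then $2\delta(F)+s<2k$.
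\end{prop}
\begin{proof}
Suppose not, so that $\delta=\delta(F)$ satisfies $2\delta\geq2\ell+s$. Choose $\lambda$ with $\mult_\delta(F,\lambda)\neq0$, and choose the real vector $e$ with $\ip\lambda e\neq0$. Then $A_\lambda\neq0$ by Lemma~\ref{lem:S}. Let $V$ be a small ball around a point of $\lambda^\perp$ which meets no other component of $\CH$. On $V$ we have
\[ \Lift_{k,s}(F)=A_\lambda\log\big(a(z)a(\bar z)\big)+a(z)^{-k}C(z,\bar z) \]
with $C$ real-analytic. Fix $z\in V\setminus\lambda^\perp$, and replace $\bar z$ by an independent variable $z'$ in the conjugate ball. The left side is a polynomial in $\nu$, so it is holomorphic in $z'$ on that ball. So are $C$ and $A_\lambda$. Continuing along a loop around $a(z')=0$ gives $A_\lambda=0$, a contradiction.
\end{proof}

\subsection{A primitive of the theta kernel}
The following is the key step.

\begin{prop}\label{prop:key}
If $2d+s<2k$, then $\LO^{k+1}\Lift_{k,s}(F)=0$ away from $\CH$.
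\end{prop}
\begin{proof}
Fix a generic point, vectors $\xi,\eta$, and an integer $N\geq k$. The kernel $D^jh_s\cdot D^m\psi_k$ has the form $a^{-k}\chi(ab,\omega)$, where $\chi$ is a polynomial times $e^{-4\pi yab}$. By \eqref{eq:divisible} and Lemma~\ref{lem:kernels}, its image under $\LO_\xi^N$ is a regular kernel of weight $2k-\kappa-2j-2m$. This image vanishes at $\lambda=0$ if $N>k$. Hence
\[ H_{r,m}=\sum_{i+j=r}\binom ri\Big(\LM^iF,\ \theta\big[\LO_\xi^N(D^jh_s\cdot D^m\psi_k)\big]\Big) \]
is well-defined and has weight $2(k-r-m)$. By the Leibniz rule, $\LM H_{r,m}=H_{r+1,m}+H_{r,m+1}$. If $i+j=k$, then $i>d$ or $j>s/2$, so that $\LM^iF=0$ or $D^jh_s=0$. Therefore $H_{k,0}=0$, and the weight $2$ function
\begin{equation}\label{eq:H}
H=\sum_{r=0}^{k-1}(-1)^rH_{r,k-1-r}
\end{equation}
satisfies
\[ \LM H=H_{0,k}=\big(F,\theta[\LO_\xi^NK_{k,s}]\big). \]
For $N=k+1$, Lemma~\ref{lem:stokes} gives $\LO_\xi^{k+1}\Lift_{k,s}(F)(\eta)=0$. The claim follows by polarization and continuity.
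\end{proof}

\subsection{Lifts without singularities}\label{subsec:vanishing}
To pass from $d$ to $\delta(F)$ we show that the excess depth lies in the kernel of the lift.

\begin{lem}\label{lem:decomposition}
Assume $2\delta(F)+s<2k$, and assume $(k,s)\neq(0,0)$ or $n\geq3$. Then
\[ F=F'+\sum_{t\geq0,\ 2t+s\geq2k}\RM^tg_t, \]
where the depth $d'$ of $F'$ satisfies $2d'+s<2k$, and each of the finitely many non-zero $g_t$ is weakly holomorphic of negative weight with $\delta(g_t)=-\infty$.
\end{lem}
\begin{proof}
We use induction on $d$ and may assume $2d+s\geq2k$. Then $d>\delta(F)$, so $g=F^{(d)}$ satisfies $\mult_0(g,\lambda)=\mult_d(F,\lambda)=0$ for all $\lambda$. Its weight is
\begin{equation}\label{eq:w}
w=k-(2d+s)+1-n/2.
\end{equation}
Under the inequality $2d+s\geq2k$ this is negative, unless $k=s=d=0$ and $n\leq2$. Also $d\geq\ell$, and hence $w+d-1=\ell-d-n/2<0$. In the standard formula
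\[ \RM^dg=\sum_{t=0}^d\binom dt(w+d-t)(w+d-t+1)\cdots(w+d-1)\,y^{-t}(2i\partial_\tau)^{d-t}g \]
the coefficient of $y^{-d}g$ is therefore non-zero. The same formula shows that $\mult_t(\RM^dg,\lambda)$ is a multiple of $\mult_0(g,\lambda)=0$. So subtracting a suitable multiple of $\RM^dg$ from $F$ lowers the depth and does not change $\delta(F)$.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $g$ be weakly holomorphic of weight $w<0$ with $\delta(g)=-\infty$, and let $t\geq0$. Let $K$ be a regular kernel of weight $-w-2t$ with $K(0,y)=0$. Then $I(\RM^tg,\theta[K])=0$ at every generic point.
\end{prop}
\begin{proof}
Let $c(\beta,m)$ be the coefficients of $g$, and put
\[ g_0=\sum_{\beta}\sum_{m<0}c(\beta,m)\,\chi_0(|m|y)\,q^m\mathfrak e_\beta,\qquad \chi_0(Y)=\frac{1}{\Gamma(1-w)}\int_0^{4\pi Y}T^{-w}e^{-T}dT. \]
Let $\Gamma_\infty\subset\mathrm{Mp}_2(\BZ)$ be the stabilizer of $\infty$. We have
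\[ g=\sum_{\gamma\in\Gamma_\infty\backslash\mathrm{Mp}_2(\BZ)}g_0|_{w,\rho}\gamma, \]
compare \cite[Sec.~1.3]{Br}. Indeed, the series converges since $g_0=O(y^{1-w})$ as $y\to0$. The difference of the two sides is a harmonic Maa{\ss} form which is bounded at the cusp. Such a form is holomorphic \cite[Prop.~3.5]{BF}, and hence zero because $w<0$.

The function $\RM^tg_0$ is obtained from $g_0$ by replacing $\chi_0(|m|y)$ with $y^{-t}\chi(|m|y)$. Here $\chi$ depends only on $w,t$, is $O(Y^{1-w})$ at $0$, and has polynomial growth. Since $K(0,y)=0$, the invariant function $y^{-w/2-t}|\theta[K]|$ decays at the cusp and is bounded. So $(\RM^tg_0,\theta[K])=O(y^{1-w/2})$ for $y\leq1$. This is integrable against $dx\,dy/y^2$ over the part of the strip $|x|\leq\frac12$ below $\CF$, and we may unfold:
\begin{equation}\label{eq:unfold}
I(\RM^tg,\theta[K])=\sum_{\beta}\sum_{m<0}c(\beta,m)\int_0^\infty\chi(|m|y)\,\theta_{\beta,m}(y)\frac{dy}{y^{t+2}},
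\end{equation}
where $\theta_{\beta,m}(y)$ is the sum of $K(\lambda,y)$ over all $\lambda\in\beta$ with $Q(\lambda)=m$.

Let $\theta^*_{\beta,m}$ be the same sum over the $\lambda$ which are primitive in $M'$. By \eqref{eq:kernel} we have the finite sum
\[ \theta_{\beta,m}(y)=\sum_{r\geq1}\ \sum_{r\beta'=\beta}r^{-w-2t-1-n/2}\,\theta^*_{\beta',m/r^2}(r^2y). \]
As a Fourier coefficient of $\theta[K]$, the left side is $O(y^{w/2+t})$ at $0$. By induction on $|m|$ the same holds for $\theta^*_{\beta,m}$. At infinity $\theta^*_{\beta,m}$ decays exponentially, since the point is generic. Hence the integrals $J_{\beta,m}=\int_0^\infty\chi(|m|y)\theta^*_{\beta,m}(y)y^{-t-2}dy$ converge. After substituting $y\mapsto y/r^2$, the right side of \eqref{eq:unfold} becomes
\[ \sum_\beta\sum_{m<0}J_{\beta,m}\sum_{r\geq1}r^{1-w-n/2}\,c(r\beta,r^2m). \]
If $\beta$ contains no primitive vector of norm $m$, then $J_{\beta,m}=0$. If it contains such a vector $\lambda$, the inner sum is $\mult_0(g,\lambda)=0$.
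\end{proof}

\subsection{The weight-depth inequality}

\begin{thm}\label{thm:main}
Let $M$ be an even lattice of signature $(2,n)$, and let $F$ have weight $k-s+1-n/2$. Assume $(k,s)\neq(0,0)$ or $n\geq3$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Lift_{k,s}(F)$ is almost-holomorphic away from $\CH$,
\item[(b)] $\Lift_{k,s}(F)$ is a logarithmic almost-holomorphic modular form of depth at most $k$,
\item[(c)] $2\delta(F)+s<2k$.
\end{enumerate}
If they hold and $k\geq1$, then $\Lift_{k,s}(F)$ is also the lift of a form whose depth $d'$ satisfies $2d'+s<2k$.
\end{thm}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Proposition~\ref{prop:necessary}. Assume (c) and decompose $F$ as in Lemma~\ref{lem:decomposition}.

If $k\geq1$, then $K_{k,s}(0,y)=0$, so $\Lift_{k,s}(F)=\Lift_{k,s}(F')$ by Proposition~\ref{prop:vanishing}. This lift is annihilated by $\LO^{k+1}$ by Proposition~\ref{prop:key}. If $k=0$, then $F'=0$, and Proposition~\ref{prop:vanishing} for the kernel $\LO_\xi K_{0,s}$ gives $\LO\,\Lift_{0,s}(F)=0$.

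Finally, (c) gives $\Sigma_\lambda=a^{-k}P_\lambda(ab,\omega)$. By \eqref{eq:divisible} and Proposition~\ref{prop:sing}, $\LO^r\Lift_{k,s}(F)$ has pole order at most $k-r$ for $r\leq k$. This proves (b).
\end{proof}

\begin{cor}\label{cor:split}
Let $M=U\oplus L$ and $(k,s,d)\neq(0,0,0)$. Then $\Lift_{k,s}(F)$ is almost-holomorphic if and only if $2d+s<2k$.
\end{cor}
\begin{proof}
Sufficiency is Proposition~\ref{prop:key}. If $2d+s\geq2k$, the weight \eqref{eq:w} of $F^{(d)}$ is negative. Then $\delta(F)=d$ by Lemma~\ref{lem:split}, and Proposition~\ref{prop:necessary} applies.
\end{proof}

\begin{rmk}
For general $M$ one cannot replace $\delta(F)$ by $d$. Suppose $Q(M)\subset p\BZ$ for a prime $p$, and let $d\geq k>0$ with $k$ even. Principal parts are subject to only finitely many linear conditions \cite[Thm.~3.1]{Bo99}. So there is a weakly holomorphic $g\neq0$ of weight $k-2d+1-n/2$ whose principal part involves only terms $q^m\mathfrak e_0$ with $p\nmid m$. Then $\RM^dg$ has depth $d$, and its lift is zero by Proposition~\ref{prop:vanishing}.
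\end{rmk}

\subsection{The depth of the lift}

\begin{prop}\label{prop:depth}
Let $s=0$ and $0\leq d<k$, and put $\Phi=\Lift_{k,0}(F)$.
\begin{enumerate}
\item[(i)] The depth of $\Phi$ is at most $\min(2d,k)$.
\item[(ii)] If $k$ is odd, then $\LO^k\Phi=0$. If $k$ is even, then
\[ \LO_\xi^k\Phi=-\frac{k!\,(k/2-1)!}{2\,(4\pi)^k}\;c^{(k/2)}(0)\,\ip\xi\xi^{k/2}. \]
\item[(iii)] If $n\geq2$, the depth of $\Phi$ is at least $\min(2\delta(F),k-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Proposition~\ref{prop:key} we may assume $2d<k$, and we argue by induction as in \cite{OW}. If $d=0$, then $\LO\Phi=0$ by \eqref{eq:L}. Otherwise $\LO\Phi$ is a multiple of $\RO\,\Lift_{k-2,0}(\LM F)$, which has depth at most $2d-1$.

(ii) Apply Lemma~\ref{lem:stokes} to \eqref{eq:H} with $N=k$. We find that $\LO_\xi^k\Phi$ is $\frac12(2i)^k$ times the limit as $y\to\infty$ of $(\LO_\xi^k\Psi)|_{\lambda=0}$, where
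\[ \Psi=\sum_{r=0}^{k-1}(-1)^r\,D^rc(0,y)\cdot D^{k-1-r}\psi_k . \]
We have $D\Psi=c(0,y)K_{k,0}$, and $\Psi\to0$ as $y\to\infty$ when $ab>0$. Hence $\Psi=-(4\pi a)^{-k}\chi(ab)$ with
\[ \chi(X)=\sum_tc^{(t)}(0)(2X)^t\,\Gamma(k-t,4\pi yX)=\sum_tc^{(t)}(0)(k-t-1)!\,(2X)^t+O(X^k). \]
By \eqref{eq:divisible}, the value $(\LO_\xi^k\Psi)|_{\lambda=0}$ is $-(8\pi)^{-k}k!$ times the coefficient of $T^k$ in $\chi(-T^2Q(\xi))$. This gives the claim.

(iii) We may assume $\delta=\delta(F)\geq0$. Put $r=\min(2\delta,k-1)$ and choose $\lambda$ with $\mult_\delta(F,\lambda)\neq0$. By \eqref{eq:divisible}, the restriction of $a^{k-r}\LO_\xi^r\Sigma_\lambda$ to $\lambda^\perp$ is a non-zero constant times
\[ \sum_{r/2\leq t\leq r}\mult_t(F,\lambda)\,2^t(k-t-1)!\binom{t}{r-t}\ip\omega\xi^{2t-r}(-Q(\xi))^{r-t}. \]
There $Q(\omega)=Q(\lambda)\neq0$. For $n\geq2$ the polynomials $\ip\omega\xi^{2t-r}Q(\xi)^{r-t}$ in $\xi$ are thus linearly independent, and the term $t=\delta$ occurs. So $\LO^r\Phi$ has a pole and is non-zero.
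\end{proof}

If $M=U\oplus L$ and $d<k<2d$, then $\delta(F)=d$ by Lemma~\ref{lem:split}. For $n\geq2$ this gives the exact depth stated after Theorem~\ref{thm:introA}.

\section{Fourier expansion of the constant term}\label{sec:fourier}
\subsection{Statement of results}
Now let $e\in M$ be a primitive isotropic vector, take $f\in M_\BQ$, and put $\CN=(M'\cap e^\perp)/\BZ e$. For $\lambda=x_\lambda e+\mu$ in $M'\cap e^\perp$ we have $a=x_\lambda+\ip\mu z$. Both $\ee(a)$ and $c(\lambda,y)$ depend only on the class of $\lambda$ in $\CN$, and finitely many classes have $\mu=0$.

The hyperplanes $\mu^\perp$ with $\mu\neq0$ and $c(\lambda,y)\neq0$ divide the positive cone into chambers. Fix a chamber $\CW$, and write $\lambda>0$ if $\ip{\mu}{\CW}>0$. With $\Li_{1-\ell}(X)=\sum_{r\geq1}r^{\ell-1}X^r$, define
\[ B_F(z)=C_F+\sum_{\lambda\in\CN,\ \lambda>0}c^{(0)}(\lambda)\,\Li_{1-\ell}\big(\ee(\ip\lambda Z)\big). \]
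Here $C_F=0$ for $\ell\leq1$. For $\ell\geq2$ we put
\[ C_F=\frac12\sum_{\lambda\in\CN,\ \mu=0}c^{(0)}(\lambda)\,\Li_{1-\ell}(\ee(x_\lambda)), \]
defined by analytic continuation in the index, so that $\Li_{1-\ell}(1)=\zeta(1-\ell)$. The series $B_F$ converges for $v\in\CW$ with $\ip vv$ large.

\begin{thm}\label{thm:fourier}
Let $s\geq0$ and $k=\ell+s\geq1$, and assume $2\delta(F)+s<2k$. If $k\geq2$, then
\[ \ct\big(\Lift_{k,s}(F)\big)=(2\pi i)^{-s}\,\partial^sB_F . \]
If $k=1$, the same holds up to an additive constant tensor.
\end{thm}

\begin{thm}\label{thm:nocompletion}
Let $s\geq0$ and $2\delta(F)\geq2\ell+s$. Then $\partial^sB_F$ does not extend to a meromorphic tensor on $\CC$.
\end{thm}

\subsection{Example: $U\oplus U$}\label{subsec:example}
Here $z=(z_1,z_2)$ runs over the product of two upper half planes. Put $q_i=\ee(z_i)$ and $y_i=\mathrm{Im}(z_i)$, and use the chamber $y_2>y_1$. With the usual notation for forms of level one, let
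\[ \phi_1=(j-1296)E_4-\frac{E_2^3E_4E_6}{\Delta},\qquad \phi_2=(j-720)E_2^2-\frac{E_2E_4^2E_6}{\Delta}. \]
Both are $O(q)$. The quasimodular form
\[ \phi_1+3\phi_2=\sum_{m\geq1}c(m)q^m=1368576\,q+217230336\,q^2+\cdots \]
has weight $4$ and depth $3$. Its completion $F$ is obtained by replacing $E_2$ with $E_2^*=E_2-3/\pi y$, and has principal part $216\,(2\pi y)^{-3}q^{-1}$. We claim that the constant term of its lift is
\begin{multline}\label{eq:example}
\sum_{m_1,m_2\geq1}\ \sum_{r\mid(m_1,m_2)}r^3c\Big(\frac{m_1m_2}{r^2}\Big)q_1^{m_1}q_2^{m_2}\\
=\frac{\phi_1(z_1)E_4(z_2)-E_4(z_1)\phi_1(z_2)+3\phi_2(z_1)E_2(z_2)^2-3E_2(z_1)^2\phi_2(z_2)}{j(z_2)-j(z_1)}.
\end{multline}

The left side is $\ct(\Lift_{4,0}(F))$ by Theorem~\ref{thm:fourier}. The lift and the completed right side are singular only along translates of the diagonal. By Proposition~\ref{prop:sing} and the identity $j'=-2\pi iE_4^2E_6/\Delta$, both have polar part
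\[ \frac{(E_2^*(z_1)-E_2^*(z_2))^3}{-2\pi i\,(z_1-z_2)} \]
along the diagonal. So their difference has no poles. By the proof of Theorem~\ref{thm:fourier}, its coefficients with respect to $\nu$ are power series in $q_2$. Hence, as a function of $z_2$, the difference of the two sides of \eqref{eq:example} is a holomorphic quasimodular form of weight $4$ and lies in $\BC E_4+\BC E_2^2$. It is visibly $O(q_2^2)$, so it vanishes. As a check, the coefficient of $q_1^2q_2^2$ on each side is $287868266496$.

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Assume first that $2d+s<2k$. For $\lambda\in\CN$ and $r\in\BZ$ put
\[ \widehat K(\lambda,r,y)=\tfrac12(2i)^k\int_\BR K_{k,s}(\lambda+xe,y)\,\ee(-rx)\,dx, \]
and let $\theta_0=\sum_{\lambda\in\CN}\widehat K(\lambda,0,y)q^{-Q(\lambda)}\mathfrak e_{\lambda+M}$. We use \cite[Thms.~5.2 and 7.1]{Bo98}, that is, Poisson summation along $\BZ e$ followed by unfolding. With the Gaussian integrals $\widehat K$ left unevaluated, these theorems state that for $v\in\CW$ with $\ip vv$ large,
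\begin{equation}\label{eq:borcherds}
\Lift_{k,s}(F)=I(F,\theta_0)+\CT_{\sigma=0}\sum_{\lambda\in\CN}\sum_{r\neq0}\int_0^\infty c(\lambda,y)\,\widehat K(\lambda,r,y)\frac{dy}{y^{2+\sigma}}.
\end{equation}
Let $\Phi_1$ be the part of the sum with $\mu\neq0$, which converges absolutely at $\sigma=0$. Let $\Phi_0$ be the rest of the right side.

\emph{The part $\Phi_1$.} The pairs $\pm(\lambda,r)$ contribute equally, so let $\lambda>0$. Then $\mathrm{Im}(a)>0$ on the line $\lambda+\BR e$. Since all the indices $k-t-j$ in \eqref{eq:Sigma} are positive,
\[ (2i)^k\int_0^\infty c(\lambda,y)K_{k,s}(\lambda+xe,y)\frac{dy}{y^2}=\sum_tc^{(t)}(\lambda)\,\Sigma_t(\lambda+xe). \]
The integral of the absolute value grows at most polynomially in $x$. So the joint contribution of $\pm(\lambda,r)$ is the value at $r$ of the distributional Fourier transform of the right side.

On this line $b=\ip\mu\nu-aQ(\nu)$ and $\omega=\mu-a\nu$. Hence the right side is a polynomial in $\nu$ whose coefficients are Laurent polynomials in $a$, and its value at $\nu=0$ is $c^{(0)}(\lambda)\ip\mu\eta^sG_k(a)$. Polynomials in $x$ do not contribute at $r\neq0$. For $p\geq1$ the transform of $x\mapsto G_p(\ip\lambda Z+x)$ is $r^{p-1}\ee(r\ip\lambda Z)$ for $r>0$ and zero for $r<0$. Thus $\Phi_1$ is a polynomial in $\nu$ whose coefficients are series in the $\ee(r\ip\lambda Z)$ with $\lambda>0$ and $r>0$, and
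\[ \ct(\Phi_1)=(2\pi i)^{-s}\partial^s(B_F-C_F). \]

\emph{The part $\Phi_0$.} By Proposition~\ref{prop:key}, $\Phi_0=\Lift_{k,s}(F)-\Phi_1$ is almost-holomorphic. It is independent of $u$, so its coefficients with respect to $\nu$ are constant. This settles the case $k=1$. It also shows that $\ct(\Phi_0)=\lim_{T\to\infty}\Phi_0(Tv)$.

Let $k\geq2$. In $\widehat K(\lambda,0,y)$ we may shift $x$ so that $a=x+i\ip\mu v$. The substitution $(x,v)\mapsto(Tx,Tv)$ sends $(a,b,\omega)$ to $(Ta,b/T,\omega)$. So $I(F,\theta_0)$ is homogeneous of degree $1-k$ in $v$ and does not contribute to the limit.

For the terms with $\mu=0$ we have $\widehat K(\lambda,r,y)=\ee(rx_\lambda)\widehat K(0,r,y)$, and the vector $xe$ has $(a,b,\omega)=(x,\,x/(2\ip vv),\,-x\nu)$. The substitution $(y,v)\mapsto(T^2y,Tv)$ multiplies the terms involving $c^{(t)}$ by $T^{-2\sigma-2t-s}$. Their constant Laurent coefficient is therefore $T^{-2t-s}$ times a polynomial in $\log T$, and only $s=t=0$ survives in the limit. In that case, for $(k-1)/2<\mathrm{Re}(\sigma)<k$,
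\[ \tfrac12(2i)^k\int_0^\infty K_{k,0}(xe,y)\frac{dy}{y^{2+\sigma}}=\tfrac12\,\Gamma(k-\sigma)\,(-2\pi ix)^{-k}\Big(\frac{2\pi x^2}{\ip vv}\Big)^\sigma. \]
By the classical formulas for the Fourier transforms of $|x|^{\alpha}$ and $\mathrm{sgn}(x)|x|^\alpha$, the transform at $r\neq0$ is $\gamma(\sigma)\,\mathrm{sgn}(r)\,r^{k-1}|r|^{-2\sigma}$, where $\gamma$ is meromorphic with $\gamma(0)=\frac14$. Summing over $r$ and $\lambda$ and continuing to $\sigma=0$ gives $C_F$. This proves the theorem when $2d+s<2k$.

\emph{The general case.} Write $F=F'+F''$ with $F''=\sum_t\RM^tg_t$ as in Lemma~\ref{lem:decomposition}, and shrink $\CW$ so that it lies in a chamber for both summands. We have $\Lift_{k,s}(F'')=0$, and so $\Lift_{\ell+s',s'}(F'')=0$ for all $s'\geq s$ by \eqref{eq:R}. For large $s'$ the case already proved gives $\partial^{s'}B_{F''}=0$, hence $B_{F''}=C_{F''}$. This constant matters only if $s=0$. Then all $t\geq k\geq1$, so the holomorphic part of $F''$ is a derivative and $C_{F''}=0$. The theorem for $F$ thus follows from the theorem for $F'$.
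\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocompletion}]
Choose $\lambda$ with $\mult_{\delta(F)}(F,\lambda)\neq0$. By the Borel density theorem its orbit under the discriminant kernel spans $M_\BQ$, so we may assume $\ip\lambda e\neq0$. Then $\partial^s\alpha_\lambda\neq0$ by Lemma~\ref{lem:S}(ii), whose proof does not use $\ell+s\geq0$.

Choose $s'\geq s$ with $\ell+s'\geq2$ and $2d<2\ell+s'$. By Theorem~\ref{thm:fourier}, $\partial^{s'}B_F$ extends to the meromorphic tensor $(2\pi i)^{s'}\ct(\Lift_{\ell+s',s'}(F))$. Let $V$ be a small ball around a point of $\lambda^\perp$ which meets no other component of $\CH$. By Proposition~\ref{prop:sing} and Lemma~\ref{lem:S}(i), the difference $\partial^{s'}B_F-\partial^{s'}S_\lambda$ is holomorphic on $V$.

Suppose that $\partial^sB_F$ extends meromorphically to $\CC$. Then all derivatives of order $s'-s$ of any branch of $\partial^sB_F-\partial^sS_\lambda$ extend holomorphically to $V$. As $V$ is a ball, so does the branch itself. Hence $\partial^sS_\lambda$ is single-valued on $V$. But its monodromy around $\lambda^\perp$ is $2\pi i\,\partial^s\alpha_\lambda\neq0$.
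\end{proof}

\subsection{Weight zero}
It remains to treat the case excluded from Theorem~\ref{thm:main}.

\begin{prop}\label{prop:zero}
For every $n\geq1$, if $\Phi=\Lift_{0,0}(F)$ is almost-holomorphic, then it is constant.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:necessary} we have $\delta(F)=-\infty$. So $\Phi$ has no singularities, and $\RO\Phi=2\pi i\,\Lift_{1,1}(F)$ has depth at most $1$ by Theorem~\ref{thm:main}. Suppose that $\Phi$ has depth $r\geq1$, with part $P$ of top degree in $\nu$. By \eqref{eq:nu}, the part of degree $r+1$ of $\RO_\xi\Phi$ becomes $-rQ(\nu)P\neq0$ upon substituting $\xi=\nu$. This is a contradiction, so $\Phi$ is holomorphic.

At each cusp, and for each chamber, $\Phi-B_F$ is affine-linear by Theorem~\ref{thm:fourier}. It is also periodic, hence constant. So the Fourier expansion of $\Phi$ is supported on vectors which are non-negative on all chambers, that is, on the closed positive cone. Thus $\Phi$ is a holomorphic modular form of weight zero, and is constant.
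\end{proof}

\section{Fiber potentials of K3 fibrations}\label{sec:K3}
\subsection{The potentials}
Let $\pi:X\to C$ be a $1$-parameter family of $L$-polarized K3 surfaces in the sense of \cite{PT}, where $L$ has signature $(1,n-1)$, and put $M=U\oplus L$. The Noether-Lefschetz numbers of $\pi$ are the coefficients of a holomorphic modular form $\Phi^\pi$ of weight $11-n/2$ for $\rho$, see \cite{Bo99,MP}. Define quasimodular forms $f_g$ of weight $2g-12$ by
\[ \sum_{g\geq0}f_g\,T^{2g}=\frac1\Delta\exp\Big(\sum_{j\geq1}\frac{|B_{2j}|}{j\,(2j)!}E_{2j}\,T^{2j}\Big), \]
where the $B_{2j}$ are the Bernoulli numbers. For $\mu\in L'$ let $c_g(\mu)$ be the coefficient of $q^{Q(\mu)}\mathfrak e_{\mu+L}$ in $f_g\Phi^\pi$.

Let $N_{g,\mu}$ be the genus $g$ Gromov-Witten invariant of $X$, summed over the fiber classes of degree $\mu$ with respect to $L$. The Noether-Lefschetz correspondence \cite{MP} and the Katz-Klemm-Vafa formula \cite{PT} give
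\begin{equation}\label{eq:GW}
N_{g,\mu}=\sum_{r\mid\mu}r^{2g-3}\,c_g(\mu/r)
\end{equation}
whenever $\mu$ is positive on the quasi-polarization; see \cite[Sec.~12.2]{OW} for this formulation. Fix a chamber whose closure contains the quasi-polarization. If the latter lies on a wall, we take \eqref{eq:GW} as the definition of $N_{g,\mu}$ on the finitely many rays concerned. We also put $N_{g,0}=\frac12\zeta(3-2g)c_g(0)$ for $g\geq2$ and $N_{g,0}=0$ otherwise. By the divisor equation, the potential with $s$ insertions of $\eta\in L_\BC$ is, up to its constant term,
\[ F_{g,s}(\eta)=\sum_{\mu\geq0}\ip\mu\eta^s\,N_{g,\mu}\,\ee(\ip\mu z). \]

\subsection{Quasimodularity}

\begin{thm}\label{thm:K3}
If $2g+s\geq5$, then $F_{g,s}$ is a logarithmic quasimodular form of weight $2g-2+s$ and rank $s$ for the discriminant kernel of $U\oplus L$. Its poles lie on divisors $\lambda^\perp$ with $\lambda\in M'$ and $-1\leq Q(\lambda)<0$. If $2g+s\leq4$ and $\Phi^\pi\neq0$, then $F_{g,s}$ does not extend meromorphically to the tube domain.
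\end{thm}
\begin{proof}
We may assume $\Phi^\pi\neq0$. Let $\Psi_g$ be the almost-holomorphic completion of $f_g\Phi^\pi$. It has $\ell=2g-2$ and depth $g$, and its top coefficient is a multiple of $\Phi^\pi/\Delta$, which has weight $-1-n/2$. So $\delta(\Psi_g)=g$ by Lemma~\ref{lem:split}. By \eqref{eq:GW} we have $F_{g,s}=(2\pi i)^{-s}\partial^sB_{\Psi_g}$.

With $k=2g-2+s$, the inequality $2g+s<2k$ is equivalent to $2g+s\geq5$, and it implies $k\geq3$. If it holds, the claim follows from Theorems~\ref{thm:main} and \ref{thm:fourier}, since $\Psi_g=O(q^{-1})$. If it fails, the claim follows from Theorem~\ref{thm:nocompletion}.
\end{proof}

\begin{rmk}
Let $F_g^*=\Lift_{2g-2,0}(\Psi_g)$. Since $\LM\Psi_g=\Psi_{g-1}/4\pi$, formulas \eqref{eq:R} and \eqref{eq:L} give the holomorphic anomaly equation
\[ \LO F_g^*=-\frac{1}{8\pi^2}\,\RO F_{g-1}^*,\qquad g\geq2. \]
For $g\geq3$ this is an identity of almost-holomorphic forms. The potential $F_2^*$ has logarithmic singularities, but $\RO$ annihilates their coefficients, which are multiples of $b^2$. This is why they do not propagate to higher genus.
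\end{rmk}

\end{document}
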